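# A short proof that the integrated density of surface states is a function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader proved that the integrated density of surface states of a continuum Anderson-type operator is a locally integrable function. We give a short proof, the same in every dimension, from Krein's theorem on trace class perturbations. Below a fixed energy, the potential V can be replaced, with no error, by a trace class operator V − QVQ, where Q projects onto high momenta. In two supplements, the same observation reproves the existence of the thermodynamic limit and shows that the integrated density of surface states is locally bounded.

## 1. The theorem and earlier proofs

Let $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2\ge1$, and regard $\mathbb Z^{\nu_1}$ as a subset of $\mathbb R^\nu$. Let $f\in L^2(\mathbb R^\nu)$ be real and supported in $\Delta_0=[-\frac12,\frac12]^\nu$. If $\nu\ge4$, assume also that $f\in L^r$ for some $r>\nu/2$. Let $(\alpha_j)_{j\in\mathbb Z^{\nu_1}}$ be i.i.d. real random variables with $|\alpha_j|\le a$. These are the hypotheses of [KS2], except that $f$ may change sign.

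For a finite set $J\subset\mathbb Z^{\nu_1}$ put
$$H_0=-\Delta,\qquad V=\sum_{j\in J}\alpha_jf(\cdot-j),\qquad H=H_0+V .$$
Let $\xi_J$ be the spectral shift function of the pair $(H,H_0)$, normalized to vanish below both spectra. It is integrable on every half-line $(-\infty,E)$ and satisfies
$$\operatorname{tr}\big(\varphi(H)-\varphi(H_0)\big)=\int\varphi'\,\xi_J\,d\lambda,\qquad \varphi\in C_c^\infty(\mathbb R).\tag{1}$$
These two properties determine $\xi_J$, and we use no others.

Now let $J=\Lambda\cap\mathbb Z^{\nu_1}$, where $\Lambda=\prod[a_i,b_i]$ with $a_i\to-\infty$ and $b_i\to\infty$. The surface measure $\Xi$ is the non-random, locally finite signed measure defined by the almost sure limits
$$\int g\,d\Xi=\lim_{\Lambda\to\infty}\frac1{\#J}\int g\,\xi_J\,d\lambda,\qquad g\in C_c^1(\mathbb R).\tag{2}$$
Dividing by the volume of $\Lambda$ gives the same limit. The existence of $\Xi$ was proved in [KS1], and we reprove it in Section 3.

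**Theorem 1** (Kostrykin–Schrader [KS2, Theorem 1]). *The measure $\Xi$ is absolutely continuous with respect to Lebesgue measure.*

Up to a sign convention, the density of $\Xi$ is the integrated density of surface states. Before [KS2] it was known as a distribution [EKSS] (see [Ch] for the lattice) and then as a measure [KS1]. On the lattice the theorem is immediate, as noted in [KS2], because $|\xi_J|\le\operatorname{rank}V\le\#J$. In the continuum, $V$ is not even compact.

**Earlier proofs.** The proof in [KS2] passes to $(H+c)^{-k}-(H_0+c)^{-k}$ and applies the $L^p$ bound of Combes, Hislop and Nakamura [CHN]. It must then bound a Schatten quasi-norm of index less than one, with the right dependence on $\#J$. This uses the Birman–Solomyak and Seiler–Simon inequalities and Hölder's inequality for quasi-norms. For $\nu\ge4$ it also uses an expansion of the higher derivatives of an inverted Birman–Schwinger operator.

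The shortest alternative I can assemble from later work is to add the sites one at a time and apply the single-site bound of Hundertmark, Killip, Nakamura, Stollmann and Veselić [HKNSV, Theorem 2]. Such telescoping appears in [GLV]. The work then lies in the single-site bound. It rests on the Hundertmark–Simon inequality [HS] and on singular value decay for differences of heat semigroups. That decay is proved with Dirichlet decoupling, a Weyl-type bound, the Feynman–Kac formula and Khasminskii's lemma.

**What is new.** Section 2 is a complete proof of Theorem 1 that uses none of these tools. It estimates no difference of resolvents or semigroups and needs no decay rate for singular values. Its only trace estimate concerns one fixed operator and follows from the Taylor series of $e^{ik\cdot x}$. The new step is an exact reduction to a trace class perturbation that is a sum of translates of this fixed operator.

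The other ingredients are classical. Multiplying a perturbation by spectral projections of $H_0$ to make it trace class is familiar from Birman's local scattering theory (see [Y, Chapter 6]). Approximation by finite rank operators goes back to Krein and also underlies [CHN] and [HS].

Sections 3 and 4 are supplements and are not used in Section 2. The pointwise bound in Section 4 is, to my knowledge, new.

## 2. Proof of Theorem 1

We use two textbook facts. For operators, $\|\cdot\|_1$ denotes the trace norm.

**Relative boundedness** ([RS, Theorems XIII.96 and X.18]). The function $W=a\sum_{j\in\mathbb Z^{\nu_1}}|f(\cdot-j)|$ is uniformly locally in $L^2$, and in $L^r$ if $\nu\ge4$. It therefore has $H_0$-bound zero, both as an operator and as a form. Since $|V|\le W$, the operator $H$ is self-adjoint on $D(H_0)$, and
$$H\ge\tfrac12H_0-c\tag{3}$$
with $c\ge0$ independent of $J$ and $\alpha$.

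**Krein's theorem** ([Y, §§8.2–8.3]). Let $A$ be self-adjoint and let $T=T^*$ be trace class. There is a unique $\xi=\xi(\cdot\,;A+T,A)\in L^1(\mathbb R)$ such that $\operatorname{tr}(\varphi(A+T)-\varphi(A))=\int\varphi'\xi$ for all $\varphi\in C_c^\infty(\mathbb R)$. It satisfies
$$\|\xi\|_{L^1}\le\|T\|_1,\qquad \|\xi\|_{L^\infty}\le\operatorname{rank}T .$$

The theorem follows from a deterministic uniform integrability estimate.

**Proposition 2.** *For all $E,\varepsilon>0$ there is an $n$, independent of $J$ and $\alpha$, such that*
$$\frac1{\#J}\int_B|\xi_J|\,d\lambda\le n|B|+\varepsilon\tag{4}$$
*for every bounded Borel set $B\subset(-\infty,E)$.*

*Proof.* Put
$$M=2(E+c),\qquad P=\mathbf 1_{[0,M]}(H_0),\qquad Q=1-P .$$
These projections preserve $D(H_0)$ and commute with the translations $U_ju=u(\cdot-j)$. For an operator $X$ write $X_J=\sum_{j\in J}\alpha_jU_jXU_j^*$. In this notation $V=f_J$.

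*Step 1: $K=f-QfQ$ is trace class.* As an operator acting on the Fourier transform of its argument, $fP$ has the kernel
$$(2\pi)^{-\nu/2}f(x)\,e^{ik\cdot x}\,\mathbf 1_{|k|^2\le M}
=(2\pi)^{-\nu/2}\sum_{\beta\in\mathbb N_0^\nu}\frac{i^{|\beta|}}{\beta!}\,\big[x^\beta f(x)\big]\,\big[k^\beta\mathbf 1_{|k|^2\le M}\big].\tag{5}$$
The term with index $\beta$ has rank at most one and norm at most $C(\sqrt M/2)^{|\beta|}/\beta!$. These norms are summable, so $fP$ is trace class. On $D(H_0)$ the symmetric operator $K$ equals $fP+(fP)^*Q$. Hence it extends to a self-adjoint trace class operator.

*Step 2: below $E$, the operator $A=H-K_J$ coincides with $H_0$.* Since $K_J=V-QVQ$, we have
$$A=H_0+QVQ .$$
Thus $A$ commutes with $P$ and equals $H_0$ on $\operatorname{Ran}P$. For $u\in D(H_0)\cap\operatorname{Ran}Q$, inequality (3) gives
$$\langle u,Au\rangle=\langle u,Hu\rangle\ge(M/2-c)\|u\|^2=E\|u\|^2 .$$
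Also $H_0\ge E$ on $\operatorname{Ran}Q$. Therefore
$$\varphi(A)=\varphi(H_0)\qquad\text{for all }\varphi\in C_c^\infty(-\infty,E).\tag{6}$$

*Step 3: finite rank plus small trace norm.* By the spectral theorem, write $K=F+R$ with $F$ and $R$ self-adjoint, $n=\operatorname{rank}F<\infty$ and $a\|R\|_1\le\varepsilon$. Then $H=A+F_J+R_J$. By Krein's theorem, the functions
$$\eta_1=\xi(\cdot\,;A+F_J,A),\qquad \eta_2=\xi(\cdot\,;H,A+F_J)$$
satisfy
$$\|\eta_1\|_{L^\infty}\le\operatorname{rank}F_J\le n\,\#J,\qquad \|\eta_2\|_{L^1}\le\|R_J\|_1\le\varepsilon\,\#J .$$
By (1) and (6), $\int\varphi'(\xi_J-\eta_1-\eta_2)=0$ for all $\varphi\in C_c^\infty(-\infty,E)$. So $\xi_J-\eta_1-\eta_2$ is a.e. constant on $(-\infty,E)$. It is integrable there, so the constant is zero. This gives (4). ∎

*Proof of Theorem 1.* Let $N\subset(-E,E)$ be a Borel set of Lebesgue measure zero. Given $\varepsilon>0$, take $n$ from Proposition 2. Choose an open set $O$ with $N\subset O\subset(-E,E)$ and $n|O|\le\varepsilon$. By (2) and (4),
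$$\Big|\int g\,d\Xi\Big|\le2\varepsilon\qquad\text{for all }g\in C_c^1(O)\text{ with }|g|\le1 .$$
The supremum of the left side over such $g$ is $|\Xi|(O)$. Hence $|\Xi|(N)\le2\varepsilon$. Since $\varepsilon$ and $E$ are arbitrary, $\Xi$ is absolutely continuous. ∎

**Remark.** The earlier methods also give local $L^q$ bounds, and so does this one. Truncating (5) to $|\beta|<m$ gives an operator $T_m$ of rank at most $m^\nu$ with $\|fP-T_m\|_1\le Ce^{-m}$. In Step 3, let $F$ be the self-adjoint part of $T_m+T_m^*Q$. The right side of (4) becomes $C_E(m^\nu|B|+e^{-m})$.

This bound passes to the density $\rho$ of $\Xi$, first for open $B$ and then for Borel $B$ by outer regularity. Taking $B=\{|\rho|>2C_Em^\nu\}\cap(-E,E)$ gives $|B|\le e^{-m}$. Thus $\rho\in L^q_{\rm loc}$ for every $q<\infty$.

## 3. Supplement: existence of the limit (2)

This section makes the paper independent of [KS1]. We use the Birman–Solomyak formula [BS]: for self-adjoint $A$, trace class $T=T^*$ and $g\in C_c(\mathbb R)$,
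$$\int g\,\xi(\cdot\,;A+T,A)\,d\lambda=\int_0^1\operatorname{tr}\big(T\,g(A+sT)\big)\,ds.\tag{7}$$
We also use [RS, Theorems VIII.25(a) and VIII.20(b)]:

**(SC)** If self-adjoint operators $A_m$ and $A$ have a common domain on which $A_mu\to Au$, then $g(A_m)\to g(A)$ strongly for every $g\in C_c(\mathbb R)$.

Fix $E>0$ and $g\in C_c(-\infty,E)$, and take $Q$ and $K$ as in Section 2. For $\alpha$ in the compact product space $\Omega=[-a,a]^{\mathbb Z^{\nu_1}}$ and $0\le s\le1$, define
$$V_\alpha=\sum_j\alpha_jf(\cdot-j),\qquad A_s(\alpha)=H_0+sV_\alpha+(1-s)QV_\alpha Q,$$
$$G(\alpha)=\alpha_0\int_0^1\operatorname{tr}\big(K\,g(A_s(\alpha))\big)\,ds .$$
Since $|V_\alpha|\le W$, each $A_s(\alpha)$ is self-adjoint on $D(H_0)$. For $u\in D(H_0)$, the vector $A_s(\alpha)u$ is continuous in $(s,\alpha)$ by dominated convergence. As $K$ is trace class, (SC) shows that $G$ is continuous on $\Omega$.

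Step 3 gives $\xi_J=\eta_1+\eta_2=\xi(\cdot\,;A+K_J,A)$ on $(-\infty,E)$. Put $(\tau_j\alpha)_i=\alpha_{i+j}$. Then (7) and translation covariance give
$$\int g\,\xi_J\,d\lambda=\sum_{j\in J}G\big(\tau_j(\mathbf 1_J\alpha)\big).$$

Given $\delta>0$, uniform continuity provides an $L$ such that $|G(\alpha)-G(\alpha')|\le\delta$ whenever $\alpha$ and $\alpha'$ agree on $[-L,L]^{\nu_1}$. The fraction of sites in $J$ within distance $L$ of $\partial\Lambda$ tends to zero, and $G$ is bounded. Hence
$$\frac1{\#J}\int g\,\xi_J\,d\lambda=\frac1{\#J}\sum_{j\in J}G(\tau_j\alpha)+o(1).$$

By the multiparameter ergodic theorem for bounded functions ([Kr, §6.1], applied in each orthant), the right side converges almost surely to $\mathbb E\,G$. The limit is linear in $g$. By (4), it is bounded by a constant times $\|g\|_\infty$ for $g$ supported in a fixed compact set. The Riesz representation theorem now gives $\Xi$. ∎

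## 4. Supplement: the density is locally bounded

The same reduction gives a continuum analogue of the lattice bound $|\xi_J|\le\#J$. Pointwise bounds for a fixed decaying potential are known [So]. The point here is the linear dependence on $\#J$.

**Theorem 3.** *There is a constant $C=C(\nu,f,a)$ such that, for every box $\Lambda\ni0$ and $J=\Lambda\cap\mathbb Z^{\nu_1}$,*
$$|\xi_J(\lambda)|\le C\,(1+\lambda_+^{\nu/2})\,\#J\qquad\text{for a.e. }\lambda,$$
*where $\lambda_+=\max(\lambda,0)$. Consequently the density of $\Xi$ satisfies $|\rho(\lambda)|\le C(1+\lambda_+^{\nu/2})$ a.e.*

The dilation argument in part (c) is the one used for star-shaped obstacles by Jensen and Kato [JK].

*Proof.* Write $P_M=\mathbf 1_{[0,M]}(H_0)$. Call a symmetric operator $Y$ on $D(H_0)$ *admissible* if its $H_0$-bound is less than one and $YP_M$ is trace class for all $M$. Then $\pm Y\le\theta H_0+c'$ for some $\theta<1$ and $c'\ge0$, so Step 2 applies to $Y$ when $M$ is large. The pair $(H_0+Y,H_0)$ therefore has a unique spectral shift function $\xi_Y$ in the sense of (1). It is given by
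$$\xi_Y=\xi(\cdot\,;H_0+Y,\,H_0+QYQ)\quad\text{on }(-\infty,E),\tag{8}$$
whenever $Q=1-P_M$, $M\ge E$, and $H_0+QYQ\ge E$ on $\operatorname{Ran}Q$.

*(a) If $Y\le Y'$ are admissible, then $\xi_Y\le\xi_{Y'}$ a.e.* For trace class operators this is part of Krein's theorem [Y, §8.2]. So it holds for $Y_m=P_mYP_m$ and $Y'_m=P_mY'P_m$.

Given $E$, one $M$ serves in (8) for $Y$ and all the $Y_m$. As $m\to\infty$, we have $Y_mu\to Yu$ on $D(H_0)$, and
$$Y_m-QY_mQ=P_m(Y-QYQ)P_m\to Y-QYQ$$
in trace norm. By (7), (8) and (SC), $\int g\,\xi_{Y_m}\to\int g\,\xi_Y$ for all $g\in C_c(\mathbb R)$. The same holds for $Y'$, which proves (a).

*(b) Comparison with a divergence form operator.* The set $S=\bigcup_{j\in J}(\Delta_0+j)$ is a box containing $0$. Put
$$\chi=\tfrac14\big(1-\operatorname{dist}(\cdot,S)\big)_+,\qquad Z=-\nabla\cdot\chi\nabla=\chi H_0-\nabla\chi\cdot\nabla .$$
Then $0\le Z\le\frac14H_0$ and $\int\chi\le3^\nu\#J$. The operators $\pm Z$ have $H_0$-bound at most $\frac14$. They are admissible, because the argument of Step 1 applies to the compactly supported functions $\chi$ and $\partial_i\chi$.

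Sobolev's inequality on the cube gives a $b>0$ such that
$$a\int_{\Delta_0}|f||u|^2\le\frac18\int_{\Delta_0}|\nabla u|^2+b\int_{\Delta_0}|u|^2\le\frac14\int_{\Delta_0}|\nabla u|^2+b\|\Pi u\|^2 .$$
Here $\Pi$ projects onto the finitely many Neumann eigenfunctions of $\Delta_0$ with eigenvalue at most $8b$. Summing over the cubes gives
$$\pm V\le Z+b\sum_{j\in J}U_j\Pi U_j^* .$$
Put $h_\pm=\pm\xi_{\pm Z}$. By (a) and Krein's rank bound, $h_\pm\ge0$ and
$$|\xi_J|\le\max(h_+,h_-)+\#J\cdot\operatorname{rank}\Pi .\tag{9}$$
Both functions $h_\pm$ vanish on $(-\infty,0)$, because $H_0\pm Z\ge0$.

*(c) Dilation.* For $t\ge1$, define $Z_t$ like $Z$, with $\chi(t\,\cdot)$ in place of $\chi$. Since $S$ is convex and contains $0$, we have $0\le Z_t\le Z$. By scaling, the pair $(H_0\pm Z_t,H_0)$ is unitarily equivalent to $(t^2(H_0\pm Z),t^2H_0)$. So (a) gives
$$h_\pm(\lambda)=\pm\xi_{\pm Z_t}(t^2\lambda)\le h_\pm(t^2\lambda)\quad\text{for a.e. }\lambda .$$
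Averaging over $t^2\in[1,2]$ and using Fubini's theorem, we get
$$h_\pm(\lambda)\le\frac1\lambda\int_\lambda^{2\lambda}h_\pm\qquad\text{for a.e. }\lambda>0 .\tag{10}$$

*(d) The average.* Let $P=P_{4\lambda}$ and $Q=1-P$. Since $Z\ge0$, we have $Z\le Z':=2PZP+2QZQ$. The operators $\pm Z'$ are admissible. On $\operatorname{Ran}Q$ we have $H_0\pm2QZQ\ge\frac12H_0\ge2\lambda$, so (8) applies to $\pm Z'$ with $E=2\lambda$. By (a) and Krein's $L^1$ bound,
$$\int_\lambda^{2\lambda}h_\pm\le2\operatorname{tr}PZP=\frac2{(2\pi)^\nu}\int\chi\,dx\int_{|k|^2\le4\lambda}|k|^2\,dk\le C\lambda^{\nu/2+1}\,\#J .$$
Together with (9) and (10), this proves the bound on $\xi_J$. The bound on $\rho$ follows from (2). ∎

Kostrykin and Schrader also ask whether the density has locally bounded variation. We do not settle that question.

## References

[BS] M. Sh. Birman, M. Z. Solomyak, Remarks on the spectral shift function, *J. Soviet Math.* 3 (1975), 408–419.

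[Ch] A. Chahrour, Densité intégrée d'états surfaciques et fonction généralisée de déplacement spectral pour un opérateur de Schrödinger surfacique ergodique, *Helv. Phys. Acta* 72 (1999), 93–122.

[CHN] J.-M. Combes, P. D. Hislop, S. Nakamura, The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators, *Comm. Math. Phys.* 218 (2001), 113–130.

[EKSS] H. Englisch, W. Kirsch, M. Schröder, B. Simon, Random Hamiltonians ergodic in all but one direction, *Comm. Math. Phys.* 128 (1990), 613–625.

[GLV] M. J. Gruber, D. H. Lenz, I. Veselić, $L^p$-approximation of the integrated density of states for Schrödinger operators with finite local complexity, arXiv:1004.3471.

[HKNSV] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, I. Veselić, Bounds on the spectral shift function and the density of states, *Comm. Math. Phys.* 262 (2006), 489–503.

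[HS] D. Hundertmark, B. Simon, An optimal $L^p$-bound on the Krein spectral shift function, *J. Anal. Math.* 87 (2002), 199–208.

[JK] A. Jensen, T. Kato, Asymptotic behavior of the scattering phase for exterior domains, *Comm. Partial Differential Equations* 3 (1978), 1165–1195.

[KS1] V. Kostrykin, R. Schrader, The density of states and the spectral shift density of random Schrödinger operators, *Rev. Math. Phys.* 12 (2000), 807–847.

[KS2] V. Kostrykin, R. Schrader, Regularity of the density of surface states, arXiv:math-ph/0011019.

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I, II and IV, Academic Press.

[So] A. V. Sobolev, Efficient bounds for the spectral shift function, *Ann. Inst. H. Poincaré Phys. Théor.* 58 (1993), 55–83.

[Y] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, American Mathematical Society, 1992.
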